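# Real Homoclinic Orbits Determine Chaotic Tunnelling at the Ehrenfest Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that fluctuations of tunnelling splittings in a planar double well are governed, up to and beyond the Ehrenfest time, by the invariant manifolds of the real trajectory that leaves the instanton. This trajectory must be unstable but need not be periodic. Where the manifolds cross transversally, the result is a sum over real homoclinic orbits with explicit weights and a power-saving error. In the periodic case each homoclinic family is summed explicitly.

---

Tunnelling rates in a chaotic potential change erratically from level to level. Semiclassical theory attributes such fluctuations to classical orbits, but the relevant orbits become infinitely long as $\hbar\to0$, which makes its approximations hard to control. We show that on the time scale where these orbits first appear, the fluctuations are determined by real homoclinic orbits. The barrier enters their weights through a single quadratic form.

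The homoclinic picture is due to Creagh and Whelan [1]. They expanded a splitting-weighted density of states in complex periodic orbits and argued that the significant ones shadow trajectories homoclinic to the real extension of the instanton. They confirmed this numerically in a model where a second symmetry makes the extension periodic. For the generic, non-periodic case they asserted that the principle survives, but gave no formula. Related work addressed the mean splitting [2], matrix elements [3] and statistics [4]. Here we obtain the missing formula and prove it, for periodic and non-periodic extensions alike. No complex orbit has to be found, and the potential need not be analytic.

We take $\hat H=-\frac{\hbar^2}{2}\nabla^2+V$ on the plane $q=(x,y)$, with $V$ smooth, $V\to\infty$ at infinity and $V(-x,y)=V(x,y)$. We fix a regular value $E$ of $V$ below the minimum of $V$ on the axis $x=0$. The $n$th even and odd levels are $E_n^\pm$, and we write $E_n=E_n^+$ and $\Delta E_n=E_n^--E_n^+$. Sums over $n$ stop at a fixed energy between $E$ and that minimum. Our first assumption concerns the barrier.

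**(I)** For some $\theta>0$, consider the functional $\int_0^\theta(\frac12|\dot q|^2+V-E)\,d\tau$ on paths that start anywhere and end on the axis. It has exactly two minimisers, which are mirror images. They are nondegenerate and start on the contour $V=E$.

The minimiser in $x>0$ is half of the instanton. It starts from rest at a point $q_0$ and meets the axis perpendicularly at a point $q_1$, with speed $p_1$. Let $K/2$ be its action, and let $\mathcal S(q,q')$ be the minimum of the functional with fixed ends. At $q_0$ we use Cartesian coordinates $(X,Y)$, with $X$ along the force $-\nabla V$, whose magnitude is $F$. If $y'$ is the displacement from $q_1$ along the axis, then at $X=0$
$$
\mathcal S=\tfrac12K+\tfrac12(aY^2-2bYy'+cy'^2)+\dots
$$
The quadratic part is positive definite and $b\ne0$. We set
$$
D=1-\frac{b^2}{ac},\qquad G=aD\,\delta Y^2+\frac{\delta p_Y^2}{a},\qquad
f_0(E')=\bar f\,e^{[2\theta(E'-E)-K]/\hbar},
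$$
where $\bar f=(2\pi)^{-1}\sqrt{(1-D)/D}$. The function $f_0$ is the mean splitting density of [2], with its exponent linearised at $E$.

Fix $\chi\in C_c^\infty(\mathbb R)$, and put $\hat\chi(e)=\int\chi(\tau)e^{-ie\tau}d\tau$ and $r(\tau)=\int\chi(\tau+\tau')\bar\chi(\tau')d\tau'$. We study the windowed Fourier transform of the normalised splittings,
$$
\tilde g(t)=\frac1{2\pi\hbar}\sum_n\frac{\Delta E_n}{f_0(E_n)}\,|\hat\chi(e_n)|^2e^{-ite_n},\qquad e_n=\frac{E_n-E}{\hbar}. \tag{1}
$$

Our second assumption concerns the well. Let $\Phi^t$ be the real flow and $z_0=(q_0,0)$. The real extension of the instanton is $z(t)=\Phi^tz_0$, with linearised flow $M_t$. The symplectic form is $\omega(v,v')=\delta q\cdot\delta p'-\delta p\cdot\delta q'$.

**(II)** There is a symplectic basis $e_u,e_s,e_t,e_E$ at $z_0$, with $e_t$ the flow vector and $\omega(e_u,e_s)=\omega(e_E,e_t)=1$. Its images under $M_t$ have lengths $e^{\lambda t+o(|t|)}$, $e^{-\lambda t+o(|t|)}$, $e^{o(|t|)}$ and $e^{o(|t|)}$ as $t\to\pm\infty$, where $\lambda>0$.

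This says that the orbit is Lyapunov regular with a positive exponent. Nothing is assumed about the rest of the well. The Ehrenfest time is $t_E=\lambda^{-1}\ln(1/\hbar)$, which is twice the time a wave packet needs to reach macroscopic size.

The stable manifold theorem [5] gives smooth curves $z^u(\zeta)$ and $z^s(\zeta)$ in the energy shell, passing through $z_0$ with velocities $e_u$ and $e_s$. Their points approach $z(t)$ exponentially as $t\to-\infty$ and $t\to+\infty$, respectively. By a *homoclinic orbit* $\gamma$ we mean a solution $(u,T,s)$ of
$$
\Phi^Tz^u(\sqrt\hbar\,u)=z^s(\sqrt\hbar\,s).
$$
Its action $S_\gamma$ is $\oint p\cdot dq$ around the loop that leaves $z_0$ along $z^u$, follows the orbit and returns along $z^s$. Its stability is $m_\gamma=\omega(d\Phi^T\partial_\zeta z^u,\partial_\zeta z^s)$. Its weight will be
$$
w(u,s)=2\sqrt{\frac D{\mathcal N}}\,\exp\left(-\frac{G_{uu}u^2+G_{ss}s^2-i(1-D)us}{\mathcal N}\right),\qquad \mathcal N=1+D-2iG_{us}, \tag{2}
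$$
where $G_{uu},G_{us},G_{ss}$ are the components of $G$ on $e_u,e_s$.

Homoclinic orbits with $T$ near $t$ are the intersections of the two surfaces
$$
z_+(\alpha)=\Phi^{t/2+\tau}z^u(\sqrt\hbar\,u),\qquad z_-(\alpha')=\Phi^{-t/2+\tau'}z^s(\sqrt\hbar\,s),
$$
where $\alpha=(u,\tau)$ and $\alpha'=(s,\tau')$. We restrict these to the *box* in which $|u|,|s|\le R=\sqrt{C_0\ln(1/\hbar)}$ and $\tau,\tau'$ lie in a fixed interval containing the support of $\chi$. The actions $S_\pm$, measured from $z_0$, satisfy $dS_\pm=p_\pm\cdot dq_\pm$. Put $v_+=\hbar^{-1/2}\partial_uz_+$ and $v_-=\hbar^{-1/2}\partial_sz_-$.

For a pair of tangent vectors, let $Q$ and $P$ be the $2\times2$ matrices of their position and momentum components, and let $Z=\det(Q+iP)$. We write $Z_\pm$ for the pair formed by $v_\pm$ and the flow vector.

**Theorem.** *Assume (I) and (II), and fix $0<\varepsilon<1/8$ and $N\ge1$. There are $\delta>0$ and $C_0$ such that the following hold as $\hbar\to0$, uniformly in $t$.*

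*(a) For $t_E/4\le t\le(1+\delta)t_E$,*
$$
\tilde g(t)=\frac{e^{i\pi/4}}{2(2\pi)^{3/2}\sqrt\hbar}\int A\;Z_+^{1/2}\,\overline{Z_-^{1/2}}\;e^{i\Theta/\hbar}\,d\alpha\,d\alpha'+O(\hbar^N), \tag{3}
$$
$$
\Theta=S_+-S_--\tfrac12(p_++p_-)\cdot(q_+-q_-)+\tfrac i4|z_+-z_-|^2 .
$$
*The amplitude is supported in the box, and $A=\chi(\tau)\bar\chi(\tau')w(u,s)+O(\hbar^{1/8-\varepsilon})$ in the $C^1$ norm.*

*(b) Suppose also that $t\ge(1-\delta)t_E$ and that, throughout the box,*
$$
|z_+-z_-|+\frac{|\omega(v_+,v_-)|}{|v_+||v_-|}\ge\hbar^{\delta}. \tag{4}
$$
*Then*
$$
\tilde g(t)=\sum_{\gamma:\ |u_\gamma|,|s_\gamma|\le R}r(T_\gamma-t)\,\frac{w(u_\gamma,s_\gamma)}{\sqrt{m_\gamma}}\,e^{iS_\gamma/\hbar}+O(\hbar^{5/8-\varepsilon}), \tag{5}
$$
*and $\hbar^{1/2+\varepsilon}\le|m_\gamma|^{-1/2}\le\hbar^{1/2-\varepsilon}$ for every orbit that contributes.*

The roots $Z_\pm^{1/2}$ are continued along the orbits from $t=0$. Their initial signs are fixed in Eq. (13), and the Maslov sign of $\sqrt{m_\gamma}$ in Eq. (18). Condition (4) only excludes near-tangencies of the two manifolds, and part (a) does not need it.

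The proof has five steps. We call an error *negligible* if it can be made smaller than any prescribed power of $\hbar$.

The first step removes the barrier from the problem. By Agmon's estimates [6], the eigenfunctions concerned are exponentially small near the axis. Outside a large disc they are $O(e^{-C/\hbar})$, with $C$ as large as we please. The min–max principle then shows that $\Delta E_n$ is nonnegative and exponentially small. It also allows us to flatten $V$ to a large constant far from the wells. This preserves (I), since paths of bounded action have bounded length.

Take real eigenfunctions $\psi_n^\pm$ normalised on $x>0$, and let $O_{nm}=\int_{x>0}\psi_n^+\psi_m^-$. Green's identity gives
$$
(E_m^--E_n^+)O_{nm}=\Gamma_{nm}:=\frac{\hbar^2}2\int_{x=0}\psi_n^+\,\partial_x\psi_m^-\,dy .
$$
Divide the $O(\hbar^{-2})$ levels into clusters by cutting at every gap wider than $\hbar^{N'}$, with $N'\gg N$. Cutting $\psi_n^+$ off near the axis produces an odd quasimode of exponential accuracy. Within a cluster, therefore, $\psi_n^+=\sum_mO_{nm}\psi_m^-$ on $x>0$ and the block $O$ is orthogonal, both up to exponentially small errors. For each cluster we have exactly
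$$
\sum_n\Delta E_n=\operatorname{Tr}O^{-1}\Gamma . \tag{6}
$$

To evaluate $\Gamma$, let $\mathcal K(q,q')$ be the kernel of $e^{-\theta(\hat H-E)/\hbar}$. An eigenfunction of energy $E'$ satisfies $\psi=e^{\theta(E'-E)/\hbar}\mathcal K\psi$. We use three standard consequences of the Feynman–Kac formula and Laplace's method on Wiener space [7]. Globally, $\mathcal K\le C\hbar^{-1}e^{(C-|q-q'|^2/2\theta)/\hbar}$. Locally uniformly, $\mathcal K\le e^{-(\mathcal S-o(1))/\hbar}$. Near a pair of points joined by a unique nondegenerate minimiser, there is a uniform expansion with smooth coefficients,
$$
\mathcal K\sim\frac{e^{-\mathcal S/\hbar}}{2\pi\hbar}(k_0+\hbar k_1+\dots),\qquad k_0^2=|\det\partial_q\partial_{q'}\mathcal S| . \tag{7}
$$

By (I), only $q'$ near $q_1$ and $q$ near $q_0$ or its mirror image contribute to $\Gamma$. The two images contribute equally to $\psi^+$ and to $\partial_x\psi^-$ on the axis.

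The resulting expansion of $\psi^-$ may be differentiated once. Indeed, within distance $\hbar$ of the axis and after removal of the common exponential, the remainder $f$ is negligible and its Laplacian is $O(\hbar^{-C})$. We then apply $|\nabla f|\le C(\rho^{-1}\sup|f|+\rho\sup|\nabla^2f|)$ on discs whose radius $\rho$ is a suitable power of $\hbar$.

Let $\mathcal K_y(q)$ be a long truncation of (7), cut off near $(q_0,q_1)$ and evaluated at $q'=(0,y)$. We obtain
$$
\Gamma_{nm}=e^{[\theta(E_n^++E_m^--2E)-K]/\hbar}\left(\langle\psi_n^+,\hat T\psi_m^-\rangle+O(\hbar^{N'})\right),\qquad
\hat T=2\hbar^2e^{K/\hbar}\!\int|\mathcal K_y\rangle\langle\partial_{x'}\mathcal K_y|\,dy .
$$
Insert this in (6). The cluster sum of $\Delta E_n/f_0(E_n)$ becomes $\bar f^{-1}\sum_n\langle\psi_n^\pm,\hat T\psi_n^\pm\rangle$ for either sign, up to $O(\hbar^{N'-C})$. The other factors in (1) are constant on a cluster to the same accuracy. Averaging the two signs gives, up to a negligible error,
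$$
2\pi\hbar\bar f\,\tilde g(t)=\operatorname{Tr}\big[\hat T\,U_\chi^\dagger U(t)U_\chi\big],\qquad U(t)=e^{-it(\hat H-E)/\hbar},\quad U_\chi=\int\chi(\tau)U(\tau)\,d\tau .
$$

The operator $\hat T$ is a mixture of wave packets. For a phase-space point $z=(q,p)$ and a Schwartz *profile* $\varphi(\xi)$, define
$$
\Psi[z,\varphi](q'')=\hbar^{-1/2}e^{ip\cdot(q''-q)/\hbar}\,\varphi\big((q''-q)/\sqrt\hbar\big).
$$
Energy conservation reads $\frac12|\partial_q\mathcal S|^2-V(q)=\frac12|\partial_{q'}\mathcal S|^2-V(q')$. At $(q_0,q_1)$ we have $\partial_q\mathcal S=0$ and $\partial_{q'}\mathcal S=(-p_1,0)$. Differentiating in $q$ gives $\partial_q\partial_{x'}\mathcal S=\nabla V(q_0)/p_1$, so $k_0^2=F|b|/p_1$.

Now put $y'=\sqrt\hbar\,\eta$ and expand (7) in Taylor series. Up to a negligible error,
$$
\tilde g(t)=\frac1{2\pi\sqrt\hbar}\int\big\langle U(-\tfrac t2)U_\chi\Psi[z_0,\varphi'_\eta],\;U(\tfrac t2)U_\chi\Psi[z_0,\varphi_\eta]\big\rangle\,d\eta . \tag{8}
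$$
Both profiles are equal to
$$
\varphi^0_\eta=\big(F\sqrt{ac-b^2}/\pi\big)^{1/2}e^{-\mathcal S_2(\xi,\eta)}
$$
times a factor $1+\sqrt\hbar\,(\text{polynomial in }\xi,\eta,\sqrt\hbar)$. Here $\mathcal S_2$ is the positive definite quadratic part of $\mathcal S$, and from now on $(X,Y)$ are the components of $\xi$.

The second step collects the rules for handling wave packets. For $v=(\delta q,\delta p)$, let $\ell(v)=\delta p\cdot\xi+i\,\delta q\cdot\partial_\xi$. The metaplectic operator $\mu(M)$ of a symplectic matrix satisfies $\mu(M)\ell(v)\mu(M)^{-1}=\ell(Mv)$. On any family $z(\alpha)$ with $dS=p\cdot dq$, direct substitution gives
$$
\partial_\alpha\big(e^{iS/\hbar}\Psi[z,\varphi]\big)=e^{iS/\hbar}\Psi\big[z,\partial_\alpha\varphi+i\hbar^{-1/2}\ell(\partial_\alpha z)\varphi\big], \tag{9}
$$
$$
e^{iS(\alpha)/\hbar}\Psi[z(\alpha),\varphi]=e^{i(S(\alpha_0)+\mathcal A)/\hbar}\,\Psi\big[z(\alpha_0),e^{i\ell(z(\alpha)-z(\alpha_0))/\sqrt\hbar}\varphi\big]. \tag{10}
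$$
The area $\mathcal A$ between arc and chord is $O(\sup|\partial z|\sup|\partial^2z|\,|\alpha-\alpha_0|^3)$.

We also need the expansion of Combescure and Robert [8]. For $z$ on the energy shell, let $M$ be the linearised flow along its orbit, and let $\bar M$ be the largest norm of $M$ up to time $t$. Then
$$
U(t)\Psi[z,\varphi]=e^{\frac i\hbar\int p\cdot dq}\,\Psi\Big[\Phi^tz,\ \mu(M)\Big(1+\sum_{0<j<n}\hbar^{j/2}\mathcal P_j\Big)\varphi\Big]+O\Big(\big(\sqrt\hbar\,(1+|t|)\bar M^3\big)^n\Big) \tag{11}
$$
in $L^2$. This follows from Taylor expansion of $V$ and Duhamel's formula. The $\mathcal P_j$ are polynomials in $\xi$ and $\partial_\xi$. Their coefficients are iterated time integrals of derivatives of $V$ and entries of $M$, and are $O((1+|t|)^j\bar M^{3j})$.

To independent vectors $v_1,v_2$ with $\omega(v_1,v_2)=0$ we attach the *symbol*
$$
\sigma_v(\varphi)=\frac1{2\pi\sqrt{\det Q}}\int e^{-i\xi\cdot PQ^{-1}\xi/2}\varphi(\xi)\,d\xi .
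$$
It is the unique continuous functional that annihilates the ranges of $\ell(v_1)$ and $\ell(v_2)$ and takes the value $Z^{-1/2}$ on $\mathsf g=e^{-|\xi|^2/2}$. This characterisation extends it smoothly to $\det Q=0$. The conjugate of its kernel solves the Schrödinger equation of any quadratic Hamiltonian that transports $v$. Hence
$$
\sigma_{Mv}(\mu(M)\varphi)=\sigma_v(\varphi). \tag{12}
$$

Let $\mathcal M_0$ send unit displacements in $Y,p_Y,p_X,X$ to $e_u,e_s,e_t,e_E$, and write $\tilde\varphi=\mu(\mathcal M_0)^{-1}\varphi$. We choose the initial roots so that
$$
\sigma_{(e_u,e_t)}(\varphi)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int\tilde\varphi(0,Y)\,dY,\qquad \sigma_{(e_s,e_t)}(\varphi)=\tilde\varphi(0,0). \tag{13}
$$

The weight (2) arises from the kernel
$$
\Pi(Y,Y')=\int\tilde\varphi^0_\eta(0,Y)\,\overline{\tilde\varphi^0_\eta(0,Y')}\,d\eta .
$$
Restricting a kernel to $X=0$ integrates its Wigner function over $p_X$. For $\int|\varphi_\eta^0\rangle\langle\varphi_\eta^0|\,d\eta$, a Gaussian integral gives $F\sqrt D\,e^{-G}/\pi$. Wigner functions are symplectically covariant, and $e_t=F\,\partial/\partial p_X$. So $\Pi$ has Wigner function $W(u,s)=\sqrt D\,e^{-G(ue_u+se_s)}/\pi$. One more Gaussian integral yields
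$$
\int\Pi(u,Y)e^{isY}dY=2e^{ius}\!\int W(u',s')\,e^{-2i(u'-u)(s'-s)}du'ds'=w(u,s). \tag{14}
$$
In particular, $w$ has Gaussian decay in every direction.

The third step is classical. We describe forward times; backward times are identical, with $u$ and $s$ exchanged. Put $\Omega=\hbar^{-\delta}$. Call a quantity *tame* if it and its $\alpha$-derivatives are $O(\Omega^C)$, where $C$ may depend on the order of the derivative but not on $\delta$. For profiles we require this in each Schwartz seminorm in $(\xi,\eta)$. If $M$ is tame, then $\mu(M)$ preserves tame profiles. The number of derivatives used will depend only on $N$, so $\delta$ can be chosen last.

Let $z_t(\alpha)=\Phi^{t+\tau}z^u(\sqrt\hbar\,u)$, with frame $v_1=\hbar^{-1/2}\partial_uz_t$, $v_2=\partial_\tau z_t$ and determinant $Z_t$. We claim that, for $0\le t\le(1+\delta)t_E/2$,
$$
z_t,\quad e^{-\lambda t}v_1,\quad v_2,\quad (e^{-\lambda t}Z_t)^{\pm1}\quad\text{are tame.} \tag{15}
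$$

Write $M_t\mathcal M_0=\mathcal M_t\mathcal D_t$, where $\mathcal D_t$ multiplies $Y$ by $e^{\lambda t}$ and $p_Y$ by $e^{-\lambda t}$. By (II), $\|\mathcal M_t^{\pm1}\|\le\Omega^{1/2}$ for $|t|\le t_E$ and small $\hbar$. Thus $\|M_tM_{t'}^{-1}\|\le\Omega e^{\lambda(t-t')}$ for $0\le t'\le t$. The deviation $d(t)=z_t(u,0)-z(t)$ obeys
$$
d(t)=M_td(0)+\int_0^tM_tM_{t'}^{-1}\,O(|d(t')|^2)\,dt' .
$$
Put $L_t=\sqrt\hbar\,e^{\lambda t}$, and define $t_2$ by $L_{t_2}=\Omega^{-7}$. While $|d|\le2\Omega^2L_t$, the first term is at most $\Omega^2L_t$ and the integral is $O(\Omega^5L_t^2)$. The bound on $d$ therefore persists up to $t_2$.

Now differentiate $j$ times in $u$. The term containing $\partial_u^jd$ has relative size $O(\Omega^3L_t)$ and is absorbed. Each other term under the integral contains at least two lower derivatives. Induction gives
$$
|\partial_u^jd|\le C_j\Omega^{2j-1}L_t^{\,j}\qquad(j\ge1,\ t\le t_2). \tag{16}
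$$
Hence, at $\tau=0$, the frame $(e^{-\lambda t}v_1,v_2)$ differs from two columns of $\mathcal M_t$ by $O(\Omega^4L_t)$. Those columns span an area of at least $\Omega^{-1}$, and $|Z_t|$ is the area spanned by $v_1$ and $v_2$. This proves (15) up to $t_2$. The remaining time is at most $8\delta t_E+O(1)$. Over such a time the flow and its inverse are tame by Gronwall's inequality, which completes the proof of (15).

The fourth step propagates the wave packet. We use superpositions
$$
\mathcal I_t[\varphi]=\int e^{iS_t(\alpha)/\hbar}\,\Psi[z_t(\alpha),\varphi(\alpha)]\,d\alpha ,
$$
where $S_t$ is the action from $z_0$. Let $t\ge t_1=t_E/8$, and let $\varphi$ be $e^{\lambda t/2}$ times a tame profile supported in the box. We claim that, up to a negligible error,
$$
\mathcal I_t[\varphi]=\mathcal I_t[BZ_t^{1/2}\mathsf g],\qquad B=\sigma_v(\varphi)+\sum_{j\ge1}\hbar^{j/8}B_j . \tag{17}
$$
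The sum is finite. Each $B_j$ is tame and linear in the $\alpha$-derivatives of $\varphi$ of order at most $j$.

To prove this, note that $\varphi-\sigma_v(\varphi)Z_t^{1/2}\mathsf g$ has zero symbol. By (15), the pair $(e^{-\lambda t}v_1,v_2)$ can be completed to a tame symplectic basis. In that basis its two operators $\ell$ are multiplication by the coordinates, and the symbol is a multiple of evaluation at the origin. A Schwartz function vanishing at the origin equals $X\varphi_1+Y\varphi_2$, with $\varphi_1,\varphi_2$ depending linearly and continuously on it. So
$$
\varphi-\sigma_v(\varphi)Z_t^{1/2}\mathsf g=\ell(e^{-\lambda t}v_1)\varphi_1+\ell(v_2)\varphi_2 ,
$$
where each $\varphi_j$ is $e^{\lambda t/2}$ times a tame profile. By (9) and integration by parts, the right side may be replaced inside $\mathcal I_t$ by $ie^{-\lambda t}\partial_u\varphi_1+i\sqrt\hbar\,\partial_\tau\varphi_2$. This gains a factor $\hbar^{1/8}$, and iteration proves (17).

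We next show that the packet has this form at time $t_1$. Put $\kappa=e^{\lambda t_1}=\hbar^{-1/8}$. Since $\sqrt\hbar\,\kappa^3=\hbar^{1/8}$, Eq. (11) applies up to $t_1$. It gives the profile $\mu(M_{t_1})\varphi_*$, where $\varphi_*-\varphi_\eta^0$ is $\hbar^{1/8}\varphi_\eta^0$ times a polynomial with tame coefficients.

Choose $\beta\in C_c^\infty$ with $\int\beta=1$, and a smooth cutoff $\vartheta$ supported in $|u|\le R$ and equal to 1 on $|u|\le R-1$. For $C_0$ large, Gaussian decay gives, up to a negligible error,
$$
\tilde\varphi_*=\int\vartheta(u)\,e^{-u\partial_Y}\big[\kappa\beta(\kappa Y)\,\tilde\varphi_*(X,Y+u)\big]\,du .
$$
The operator $\mu(M_{t_1}\mathcal M_0)$ carries the integrand to $\vartheta(u)e^{iu\ell(M_{t_1}e_u)}\varphi_u$, where
$$
\varphi_u=\kappa^{1/2}\mu(\mathcal M_{t_1})\big[\beta(Y)\,\tilde\varphi_*(X,u+Y/\kappa)\big].
$$
This is $\kappa^{1/2}$ times a tame profile.

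We now use (10) to move each packet onto the curve $z_{t_1}(u,0)$. By (16), the mismatch $d/\sqrt\hbar-uM_{t_1}e_u$ is $\hbar^{1/4}$ times a tame vector. Both $\mathcal A/\hbar$ and the phase from composing the two translations are $\hbar^{1/8}$ times tame functions. The move therefore changes $\varphi_u$ only by $\hbar^{1/8}\kappa^{1/2}$ times a tame profile.

Applying $U_\chi$ by (11) produces a state $\mathcal I_{t_1}[\varphi]$ to which (17) applies. Its frame at $\tau=0$ agrees with $M_{t_1}(e_u,e_t)$ to relative order $\hbar^{3/8}$, up to tame factors. Eqs. (12) and (13) then give the amplitude
$$
B_+=\vartheta(u)\chi(\tau)\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,\tilde\varphi^0_\eta(0,u)+\hbar^{1/8}(\text{tame}).
$$
For backward times we make the same decomposition in $p_Y$, and obtain
$$
B_-=\vartheta(s)\chi(\tau')\frac1{2\pi}\int e^{-isY}\tilde\varphi^0_\eta(0,Y)\,dY+\hbar^{1/8}(\text{tame}).
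$$

From $t_1$ onward we advance in at most $1/\delta$ steps, each no longer than $\delta t_E$. In each step the linearised flow is tame. We apply (11) under the integral and then apply (17). By (12) the leading symbol is unchanged, so the step acts as
$$
B\mapsto\Big(1+\sum_{j\ge1}\hbar^{j/8}\mathcal L_j\Big)B ,
$$
where $\mathcal L_j$ is a differential operator of order at most $j$ with tame coefficients.

Terms whose total power of $\hbar$ exceeds a bound fixed by $N$ are discarded as they arise. By unitarity they stay negligible. Each retained term contains a number of factors $\mathcal L_j$ bounded independently of $\delta$, so it is tame. Supports do not grow, and the expressions for $B_\pm$ remain valid at times $\pm t/2$.

Finally,
$$
e^{i(S_+-S_-)/\hbar}\big\langle\Psi[z_-,\mathsf g],\Psi[z_+,\mathsf g]\big\rangle=\pi e^{i\Theta/\hbar},
$$
and by (14) the leading part of $\int B_+\overline{B_-}\,d\eta$ is $e^{i\pi/4}(2\pi)^{-3/2}\chi\bar\chi\,w$. Substitution in (8) proves (a).

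The fifth step evaluates the integral under condition (4). The integrand is negligible unless $|z_+-z_-|\le\hbar^{1/2-\delta}$. At such points, (4) and (15) show that $\hbar|\omega(v_+,v_-)|$ lies between $\Omega^{-C}$ and $\Omega^C$.

Fix $\tau'$ and consider the map $(u,\tau,s)\mapsto z_+-z_-$ in a chart of the energy shell. It is tame. Its Jacobian is comparable to $\hbar|\omega(v_+,v_-)|$, up to $O(\sqrt\hbar\,\Omega^C)$, because the flow vector never vanishes. By the inverse function theorem, each near-intersection lies within $\sqrt\hbar\,\Omega^C$ of a true one. Around the latter, the map and its inverse are tame on a ball of radius $\Omega^{-C}$. There are therefore at most $\Omega^C$ intersections. Each is a homoclinic orbit, with $T=t+\tau-\tau'$ and $m=\omega(v_+,v_-)$.

Near one of them, write the displacements of $(u,\tau,s)$ as $(\rho_1,\sqrt\hbar\rho_2,\rho_3)$. Only $|\rho_1|,|\rho_3|\le\sqrt\hbar\,\Omega^C$ and $|\rho_2|\le\Omega^C$ matter. In this range we use (10), linearise $z_\pm$ and freeze the amplitudes, at a relative cost $O(\sqrt\hbar\,\Omega^C)$. What remains is $\sqrt\hbar\,e^{iS_\gamma/\hbar}$ times
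$$
\int\big\langle e^{i\ell(\rho_3v_-)}\varphi_-,\,e^{i\ell(\rho_1v_++\rho_2v_2)}\varphi_+\big\rangle\,d^3\rho=\frac{(2\pi)^{5/2}e^{-i\pi/4}}{\sqrt m}\,\sigma_{(v_+,v_2)}(\varphi_+)\,\overline{\sigma_{(v_-,v_2)}(\varphi_-)} . \tag{18}
$$
Here $\varphi_\pm=Z_\pm^{1/2}\mathsf g$, so both symbols equal 1.

By (12), it suffices to check (18) in a basis where $\ell(v_2)=X$, $\ell(v_+)=i\partial_Y$ and $\ell(v_-)=mY$. The left side is then $(2\pi)^2|m|^{-1}\overline{\varphi_-(0,0)}\int\varphi_+(0,Y)\,dY$. By (13) and rescaling, this equals the right side for one choice of $\sqrt m$, which defines the Maslov sign.

The constants in (18) cancel those in (3), and the integral over $\tau'$ gives $r(T_\gamma-t)$. Each of the at most $\Omega^C$ orbits carries an error $O(\hbar^{1/2+1/8}\Omega^C)$. Choosing $\delta$ small proves (b). ∎

We now apply the theorem when the real extension is periodic, with period $T_0$, action $S_0$ and multiplier $\Lambda$. Put $\nu=\ln|\Lambda|$. This covers the model of [1],
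$$
V=(x^2-1)^4+x^2y^2+y^2/10 ,
$$
at every $0<E<1$ where the axial orbit is unstable. To check (I), note that $V(x,y)\ge V(x,0)+y^2/10$, so minimisers lie on $y=0$. There we may take $0\le x\le1$, and the equation is $-\ddot x=8x(1-x^2)^3$. Since $(1-x^2)^3$ is strictly decreasing, the positive solution with $\dot x(0)=x(\theta)=0$ is unique [9]. By Sturm comparison it is nondegenerate and the zero solution is not a minimiser.

Parametrise the invariant curves so that $\Phi^{T_0}$ acts on them as $\zeta\mapsto\Lambda^{\pm1}\zeta$. A homoclinic orbit from $z^u(\zeta)$ to $z^s(\zeta')$ then generates a family with
$$
u=\zeta\Lambda^{-M}/\sqrt\hbar,\qquad s=\zeta'\Lambda^{-M'}/\sqrt\hbar .
$$
All members with $M+M'=k$ have time $T+kT_0$, action $S+kS_0$ and amplitude $m^{-1/2}\Lambda^{-k/2}$. Here $\Lambda^{-1/2}$ is the amplitude of one circuit of the periodic orbit. The same root applies to incoming and outgoing circuits because the sign in (18) is, by continuity, independent of where the two surfaces are made to meet.

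These members also share the product $J=us=\zeta\zeta'\Lambda^{-k}/\hbar$, and
$$
G_{uu}u^2+G_{ss}s^2=2\sqrt{G_{uu}G_{ss}}\,|J|\cosh2\nu(M-M_0),
$$
where $M_0$ is the real value of $M$ at which the two terms are equal. Extending the sum over $M$ to all integers costs a negligible error. Poisson summation then gives the weight of the whole family in terms of modified Bessel functions,
$$
\sum_Mw=\frac2\nu\sqrt{\frac D{\mathcal N}}\;e^{i(1-D)J/\mathcal N}\sum_{j\in\mathbb Z}e^{-2\pi ijM_0}\,\mathrm K_{i\pi j/\nu}\!\left(\frac{2\sqrt{G_{uu}G_{ss}}\,|J|}{\mathcal N}\right). \tag{19}
$$
This is exponentially small for $|J|\gg1$. For $|J|\ll1$ it equals $w(0,0)\nu^{-1}\ln(1/|J|)+O(1)$, whereas the periodic orbit itself has weight $w(0,0)$. Each family thus switches on at $t_E+O(1)$ and then gains one effective member per period. This quantifies the growing degeneracy described in [1].

Condition (4) is mild in this case. The box covers only the parts of the manifolds with $|\zeta|\le\Xi=CR\sqrt\hbar\,e^{\lambda t/2}$. Suppose all homoclinic orbits are transversal. By compactness, the left side of (4) has a positive minimum $\mathcal T(\Xi)$ on those parts.

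For any constant $C_1$, $\Xi$ stays bounded when $t\le t_E-\lambda^{-1}\ln\ln(1/\hbar)+C_1$, so (4) holds there for small $\hbar$. Near the end of this range a given family has terms of size $\hbar^{1/2+O(e^{-\lambda C_1})}$. These exceed the error in (5) when $C_1$ is large. To reach $t_E+C_1$, it suffices that $\ln(1/\mathcal T)=o(\Xi^2)$. If $\mathcal T$ is bounded below by a power of $\Xi$, then (4) holds up to $(1+\delta')t_E$ for some $\delta'>0$.

When the real extension is not periodic, Eq. (5) holds unchanged, but the orbits no longer fall into such families. The early peaks can also disappear altogether. Suppose the momentum along the extension satisfies $\ln|p(t)|=o(t)$. Then there is a constant $t_*$ such that, for every $\varepsilon$ and $N$,
$$
\tilde g(t)=O(\hbar^N),\qquad t_*\le t\le(1-\varepsilon)t_E . \tag{20}
$$
Indeed, by (11) for $t\le t_E/4$, and by (3) and (16) afterwards, the two states in (8) consist of packets lying within $\hbar^{\min(\varepsilon/2,\,3/8)}\Omega^C$ of $z(t/2+\tau)$ and $z(-t/2+\tau')$. Time reversal shows that these points are separated by at least a constant times $|p(\frac12(t+\tau-\tau'))|$. This is at least $\hbar^{o(1)}$, so the overlap is negligible. The locally averaged splitting then shows no oscillation on any time scale between $t_*$ and $(1-\varepsilon)t_E$.

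Several ingredients of this work have precedents. The reduction to a wave packet at the turning point is a version of the tunnelling matrix element of [3], which builds on [10]. Homoclinic sums for wave-packet recurrences were introduced by O'Connor, Tomsovic and Heller [11], and Vergini and co-workers expressed such sums through canonical invariants of the homoclinic orbits [12]. Bessel functions like those in (19) occur in that approach. The conversion of a packet into a WKB state on the unstable manifold was identified in [13]. Our superpositions and symbols follow the ideas of [14].

The rigorous results known to us address different questions. For highly excited states, Martinez and Dalla Venezia give exponential estimates of splittings and widths, without their fluctuations [15]. Taboada propagates coherent states to macroscopic size near a normally hyperbolic set, under hypotheses that prevent their return [16]. The long-time trace formulae of [17] concern the level density and assume that the dynamics is uniformly hyperbolic. Here instability is required of one trajectory only, and the returning part of the packet is the quantity computed.

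The theorem is limited to two dimensions and to times slightly beyond $t_E$, so it does not resolve individual splittings. We have not shown that the lower bounds on $\mathcal T$ needed past $t_E$ hold for typical potentials. Where (4) fails, Eq. (3) remains valid. It includes the near-tangencies for which [1] introduced ghost orbits, and it provides a real integral from which their uniform approximations can be derived.

---

[1] S. C. Creagh and N. D. Whelan, Phys. Rev. Lett. **82**, 5237 (1999).

[2] S. C. Creagh and N. D. Whelan, Phys. Rev. Lett. **77**, 4975 (1996).

[3] S. C. Creagh and N. D. Whelan, Ann. Phys. **272**, 196 (1999).

[4] S. C. Creagh and N. D. Whelan, Phys. Rev. Lett. **84**, 4084 (2000); S. C. Creagh, S.-Y. Lee and N. D. Whelan, arXiv:nlin/0107006. For a recent review see A. Shudo, arXiv:2604.12926.

[5] D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979).

[6] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

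[7] I. M. Davies and A. Truman, J. Math. Phys. **23**, 2059 (1982) and J. Phys. A **17**, 2773 (1984); G. Ben Arous, Stochastics **25**, 125 (1988).

[8] M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[9] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[10] A. Auerbach and S. Kivelson, Nucl. Phys. B **257**, 799 (1985); M. Wilkinson and J. H. Hannay, Physica D **27**, 201 (1987).

[11] P. W. O'Connor, S. Tomsovic and E. J. Heller, Physica D **55**, 340 (1992); S. Tomsovic and E. J. Heller, Phys. Rev. Lett. **70**, 1405 (1993).

[12] D. A. Wisniacki, E. Vergini, R. M. Benito and F. Borondo, Phys. Rev. Lett. **94**, 054101 (2005); E. G. Vergini, Phys. Rev. Lett. **108**, 264101 (2012).

[13] R. N. P. Maia, F. Nicacio, R. O. Vallejos and F. Toscano, Phys. Rev. Lett. **100**, 184102 (2008); R. Schubert, R. O. Vallejos and F. Toscano, arXiv:1112.4056.

[14] M. F. Herman and E. Kluk, Chem. Phys. **91**, 27 (1984); V. Guillemin, A. Uribe and Z. Wang, Lett. Math. Phys. **106**, 1695 (2016).

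[15] A. Martinez, Bull. Soc. Math. France **116**, 199 (1988); M. Dalla Venezia and A. Martinez, arXiv:1603.06791.

[16] R. Taboada, arXiv:2602.22834.

[17] F. Faure, arXiv:nlin/0610004; J. Moy, arXiv:2610.09046.
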